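\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{cl}{Claim}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\IR}{\mathbb R}
\newcommand{\IH}{\mathbb H}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The sharp cone constant]{The sharp cone constant of quasihyperbolic
geodesics in Gromov hyperbolic John spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasihyperbolic metric, Gromov hyperbolic space, John space, cone arc,
Gehring--Hayman inequality}

\begin{abstract}
Let $D$ be an $a$-John space whose quasihyperbolic metric satisfies the
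four-point condition with constant $\delta=\theta\log2$. We prove that the
quasihyperbolic geodesics of $D$ are $(Ca)^\beta$-cone arcs, where $C$ is
absolute and $\beta=2+\theta-\min\{1,1/\theta\}$. Apart from the value of $C$,
this is best possible for every $\delta>0$. The geodesics are inner uniform if
$\delta\le\log2$, and this threshold is sharp. We also construct a Gromov
hyperbolic John domain in Hilbert space which is not inner uniform.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic geodesic of the unit disk is an efficient curve in the Euclidean
sense as well, for two reasons:
\begin{itemize}
\item up to a constant factor, no curve with the same endpoints is shorter;
\item each of its points is at a distance from the circle which is at least a
fixed fraction of the length to the nearer endpoint.
\end{itemize}
These are the Gehring--Hayman inequality and the cone condition. Both remain true
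for quasihyperbolic geodesics in uniform domains \cite{GO} and in uniform metric
spaces \cite{BHK}.

In a John space one only knows that any two points are joined by some cone arc.
Gehring, Hag and Martio \cite{GHM} showed that quasihyperbolic geodesics are cone
arcs in simply connected plane John domains, but not in all John domains.
Heinonen \cite[Question 2]{He} asked about John domains that are quasiconformally
equivalent to a ball. Zhou, Li and Rasila gave an answer in terms of Gromov
hyperbolicity.

\begin{Thm}[{\cite[Theorem 1.1]{ZLR}}]\label{A}
Suppose that a locally compact, rectifiably connected, noncomplete space $D$ is
$a$-John, and that its quasihyperbolic metric $k$ is $\delta$-hyperbolic and
$K$-roughly starlike. Then its quasihyperbolic geodesics are $b$-cone arcs with
$b=b(a,\delta,K)$.
\end{Thm}

Zhou and Ponnusamy \cite[Theorem 1.3]{ZP} later removed rough starlikeness and
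obtained $b=b(a,\delta)$. Allu and Pandey \cite{AP} treated neargeodesics in
domains of Banach spaces. In doubling length spaces, the domains whose geodesics
are cone arcs have been characterized; see \cite{GGHW}. Thus the existence of $b$
is well understood. Its size is another matter. The constant in \cite{ZLR}
exceeds $\exp\exp(a^2)$, and we know of no earlier polynomial bound in this
generality.

\begin{ques}\label{q1}
What is the best constant $b(a,\delta)$?
\end{ques}

\begin{ques}\label{q2}
Do the same hypotheses also give the Gehring--Hayman inequality, so that the
geodesics are inner uniform arcs?
\end{ques}

We call a rectifiably connected noncomplete metric space \emph{admissible} if
each of its points has positive distance from its metric boundary. This covers
the spaces of Theorem \ref{A}, which are called \emph{minimally nice}, and all
proper subdomains of Banach spaces. Hyperbolicity is measured by the four-point
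condition \eqref{four}. For $\delta>0$ we put
\[
\theta=\frac{\delta}{\log2},\qquad
\beta=\beta(\delta)=
\begin{cases}
1+\theta,&\delta\le\log 2,\\
2+\theta-1/\theta,&\delta\ge\log2.
\end{cases}
\]
Our main result and its companion answer Question \ref{q1}.

\begin{thm}\label{t1}
Let $D$ be an admissible $a$-John space such that $(D,k)$ is $\delta$-hyperbolic.
Then every quasihyperbolic geodesic in $D$ is a $(Ca)^{\beta}$-cone arc, where
$C$ is an absolute constant. Every $(\lambda,\mu)$-quasigeodesic in $D$ is a
$C'a^\beta$-cone arc, where $C'=C'(\delta,\lambda,\mu)$.
\end{thm}

\begin{thm}\label{t2}
For all $\delta>0$ and $a\ge24$ there is a minimally nice $a$-John length space
$D$ such that $(D,k)$ is $\delta$-hyperbolic and some quasihyperbolic geodesic in
$D$ is not an $(a/24)^\beta$-cone arc.
\end{thm}

\begin{rem}
Hence the best constant satisfies
$a/24\le b(a,\delta)^{1/\beta(\delta)}\le Ca$ for all $a\ge 24$ and $\delta>0$.
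A geodesic space with $\delta$-slim triangles satisfies \eqref{four} with an
absolute multiple of $\delta$. So Theorem \ref{t1} contains Theorem \ref{A} and
the cone arc theorems of \cite{ZP,AP}.
\end{rem}

\begin{cor}\label{c1}
In an $a$-John, $\delta$-hyperbolic domain of $\IR^n$, quasihyperbolic geodesics
are $(Ca)^{\beta}$-cone arcs, with $C$ independent of $n$.
\end{cor}

The value $\log2$, at which the formula for $\beta$ changes, also decides
Question \ref{q2}.

\begin{thm}\label{t3}
Let $D$ be admissible and let $(D,k)$ be $\delta$-hyperbolic with
$\delta\le\log2$. Then $\ell(\gamma)\le2^{16}\ell(\alpha)$ for every
quasihyperbolic geodesic $\gamma$ and every curve $\alpha$ with the same
endpoints. If $D$ is also $a$-John, then $\gamma$ is a $Ca^2$-inner uniform arc
with $C$ absolute.

For every $\delta>\log2$ there is a minimally nice $2$-John space $D$ such that
$(D,k)$ is $\delta$-hyperbolic and $D$ is not inner uniform.
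\end{thm}

These phenomena are not confined to abstract spaces. Our last result shows that
the exponent in Corollary \ref{c1} has the right order as $\delta\to\infty$, and
that Question \ref{q2} has no dimension-free positive answer for Euclidean
domains.

\begin{thm}\label{t4}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}
\item For all $a,\delta\ge C_0$ there are $n$ and a bounded $a$-John,
$\delta$-hyperbolic domain in $\IR^n$ with a quasihyperbolic geodesic which is a
$b$-cone arc only if $b\ge c(\delta)\,a^{\delta/C_0}$. Here $c(\delta)>0$ depends
only on $\delta$.
\item There is a Gromov hyperbolic John domain in $\ell^2$ which is not inner
uniform.
\item There are bounded $C_0$-John, $C_0$-hyperbolic domains
$\Omega_j\subset\IR^{n_j}$ whose inner uniformity constants and Gehring--Hayman
constants tend to infinity.
\end{enumerate}
\end{thm}

\begin{rem}
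The introduction of \cite{GGHW} quotes a theorem of Guo, Huang, Li and Wang
according to which Gromov hyperbolic John domains in Banach spaces are inner
uniform, quantitatively. Parts (2) and (3) contradict that statement as it is
quoted there. We have not examined its proof.
\end{rem}

\begin{rem}
The proof of Theorem \ref{t1} does not use uniformization. It rests on Frink's
chain inequality, applied to Gromov products as in the usual construction of
visual metrics. The resulting Lemma \ref{key} is a localized form of the
Gehring--Hayman theorem for conformal deformations \cite[Theorem 5.1]{BHK}. What
matters is that it reaches the critical exponents $\pm1/\theta$, and that we use
it with both signs. The critical exponent for uniformizing the hyperbolic plane
is known, see \cite{RSZ}, and the example in Theorem \ref{t3} is a version of
that fact. In Theorem \ref{t4}, the idea of folding a domain along orthogonal
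directions comes from V\"ais\"al\"a's broken tube \cite{V1}.
\end{rem}

Section 2 collects definitions and auxiliary results. Theorem \ref{t1} is proved
in Section 3, Theorems \ref{t2} and \ref{t3} in Section 4, and Theorem \ref{t4}
in Section 5.

\section{Preliminaries}

\subsection{Quasihyperbolic metric and quasigeodesics}
Let $(D,d)$ be admissible, with completion $\overline D$. We write
$\partial D=\overline D\setminus D$ and $d_D(z)=\dist(z,\partial D)$. The length
of a curve $\gamma$ is $\ell(\gamma)$, and $\gamma[u,v]$ is its part between $u$
and $v$. The \emph{quasihyperbolic length} of a rectifiable curve is
\[
\ell_k(\gamma)=\int_\gamma ds_k,\qquad ds_k=\frac{ds}{d_D},
\]
and $k(x,y)$ is the infimum of $\ell_k$ over the curves from $x$ to $y$. Then
$(D,k)$ is a length space. Since $d_D$ is $1$-Lipschitz,
\begin{equation}\label{gp}
k(x,y)\ge\log\Big(1+\frac{d(x,y)}{\min\{d_D(x),d_D(y)\}}\Big)
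\ge\Big|\log\frac{d_D(x)}{d_D(y)}\Big|.
\end{equation}
Consequently, if $\gamma$ starts at $x$ and $\ell_k(\gamma)=t$, then
\begin{gather}
(1-e^{-t})\,d_D(x)\le\ell(\gamma)\le(e^t-1)\,d_D(x),\label{len1}\\
\ell(\gamma)\le te^t d_D(z)\quad\text{for all }z\in\gamma.\label{len2}
\end{gather}
Let $\lambda\ge1$ and $\mu\ge0$. An arc $\gamma$ is a
\emph{$(\lambda,\mu)$-quasigeodesic} if
$\ell_k(\gamma[u,v])\le\lambda k(u,v)+\mu$ for all $u,v\in\gamma$. It is a
\emph{quasihyperbolic geodesic} if this holds with $(\lambda,\mu)=(1,0)$.

\subsection{John spaces and inner uniform spaces}

\begin{defn}
Let $a\ge1$. A rectifiable curve $\alpha$ from $x$ to $y$ is an \emph{$a$-cone
curve} if
\[
\min\{\ell(\alpha[x,u]),\ell(\alpha[u,y])\}\le a\,d_D(u)
\quad\text{for all }u\in\alpha.
\]
It is \emph{$a$-inner uniform} if in addition $\ell(\alpha)\le a\,\ell(\alpha')$
for every curve $\alpha'$ from $x$ to $y$. The space is \emph{$a$-John}, or
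\emph{$a$-inner uniform}, if any two points are joined by an arc of the
corresponding kind.
\end{defn}

Erasing loops preserves both conditions, so it suffices to find curves rather
than arcs.

\begin{lem}\label{cone}
If $\alpha$ is an $a$-cone curve from $x$ to $y$, then for all $u\in\alpha$,
\[
\tau(u):=\min\{d_D(x)+\ell(\alpha[x,u]),\ d_D(y)+\ell(\alpha[u,y])\}
\le3a\,d_D(u).
\]
In particular, $k(x,y)\le3a\,\ell(\alpha)/\min\{d_D(x),d_D(y)\}$.
\end{lem}

\begin{proof}
If, say, $\ell(\alpha[x,u])\le a\,d_D(u)$, then $d_D(x)\le(1+a)d_D(u)$, and so
$\tau(u)\le(1+2a)d_D(u)$. The last assertion follows by integrating
$1/d_D\le 3a/\tau$ along $\alpha$.
\end{proof}

\subsection{Gromov hyperbolic spaces}
In a metric space $(X,d_X)$ put
$(x|y)_p=\frac12(d_X(x,p)+d_X(y,p)-d_X(x,y))$. The space is
\emph{$\delta$-hyperbolic} if
\begin{equation}\label{four}
(x|y)_p\ge\min\{(x|z)_p,(z|y)_p\}-\delta\quad\text{for all }x,y,z,p\in X.
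\end{equation}
Equivalently, of the three sums of distances obtained by splitting four points
into two pairs, the two largest differ by at most $2\delta$. A domain is called
$\delta$-hyperbolic if its quasihyperbolic metric is. We use four known results.

\begin{Lem}[{\cite{Fr}; see also \cite{Sc}}]\label{frink}
Let $q\colon X\times X\to[0,\infty)$ be symmetric, vanish exactly on the
diagonal, and satisfy $q(u,w)\le2\max\{q(u,v),q(v,w)\}$ for all $u,v,w$. Then
$q(u_0,u_n)\le4\sum_{i=1}^nq(u_{i-1},u_i)$ for all $u_0,\dots,u_n\in X$.
\end{Lem}

\begin{Lem}[{\cite[Section 3]{V2}, \cite[III.H.1.7 and 1.9]{BH}}]\label{morse}
Let $X$ be a $\delta$-hyperbolic length space. Two $(\lambda,\mu)$-quasi-isometric
embeddings of compact intervals into $X$ with the same endpoints have images at
Hausdorff distance bounded in terms of $\delta,\lambda,\mu$. A geodesic space
with a $(\lambda,\mu)$-quasi-isometric embedding into $X$ has $\delta'$-slim
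triangles, where $\delta'=\delta'(\delta,\lambda,\mu)$.
\end{Lem}

\begin{Lem}[\cite{NS}]\label{plane}
The hyperbolic plane of curvature $-1$ is $\log2$-hyperbolic.
\end{Lem}

\begin{Lem}[{\cite[Proposition 3.1]{Bo}}]\label{guess}
Let $\Gamma$ be a connected graph. Suppose that to all vertices $x,y$ there is
assigned a connected subgraph $L(x,y)$ containing them. Suppose that $L(x,y)$
always lies in the $M$-neighborhood of $L(x,z)\cup L(z,y)$, and has diameter at
most $M$ when $d_\Gamma(x,y)\le1$. Then $\Gamma$ is hyperbolic with a constant
depending only on $M$.
\end{Lem}

Suppose that $(D,k)$ is $\delta$-hyperbolic. Gromov products in $D$ always refer
to $k$. For every $(\lambda,\mu)$-quasigeodesic $\gamma$ from $x$ to $y$ we have
\begin{equation}\label{R}
(x|y)_p\le R=R(\delta,\lambda,\mu)\quad\text{for all }p\in\gamma.
\end{equation}
Indeed, by Lemma \ref{morse}, $\gamma$ stays close to a curve from $x$ to $y$ of
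quasihyperbolic length at most $k(x,y)+1$, and on such a curve the product is at
most $1/2$. For geodesics we take $R=0$.

\begin{lem}\label{visual}
Let $(D,k)$ be $\delta$-hyperbolic, and let $\sigma$ be a rectifiable curve from
$w$ to $w'$, where $k(w,w')\ge\delta$. Then for every $p\in D$,
\[
\int_\sigma e^{-k(p,u)/\theta}\,ds_k(u)\ge\frac{\delta}{16}\,e^{-(w|w')_p/\theta}.
\]
\end{lem}

\begin{proof}
Put $q(u,v)=e^{-(u|v)_p/\theta}$ for $u\ne v$, and $q(u,u)=0$. Since
$e^{\delta/\theta}=2$, Lemma \ref{frink} applies to $q$. Cut $\sigma$ into pieces
$\sigma_i=\sigma[u_{i-1},u_i]$ with $\delta\le\ell_k(\sigma_i)\le2\delta$. For
$u\in\sigma_i$ the triangle inequality gives $(u_{i-1}|u_i)_p\ge k(p,u)-2\delta$.
Hence
\[
q(u_{i-1},u_i)\le\frac4\delta\int_{\sigma_i}e^{-k(p,u)/\theta}\,ds_k(u).
\]
Now sum over $i$ and use Lemma \ref{frink}.
\end{proof}

\subsection{Conformal deformations}
A \emph{weighted space} $(X,\rho)$ is a proper geodesic space $(X,d_X)$ with a
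function $\rho>0$ such that $\log\rho$ is $1$-Lipschitz. Put
$\ell_\rho(\sigma)=\int_\sigma\rho\,ds$, and let $d_\rho$ be the associated
length metric. It is locally bilipschitz to $d_X$, the $d_\rho$-length of a curve
is $\ell_\rho$, and
\begin{equation}\label{rho}
|\rho(u)-\rho(v)|\le d_\rho(u,v).
\end{equation}
Cone curves and the John condition in $(X,\rho)$ are defined with $\ell_\rho$ and
$\rho$ in place of $\ell$ and $d_D$. A geodesic ray $\sigma$ of $X$ is
\emph{descending} if $\rho(\sigma(t))=e^{-t}\rho(\sigma(0))$ for all $t\ge0$.

\begin{lem}\label{real}
If a descending ray starts from every point of $X$, then $D=(X,d_\rho)$ is a
minimally nice length space with $d_D=\rho$ and $k=d_X$.
\end{lem}

\begin{proof}
A descending ray from $u$ has $\rho$-length $\rho(u)$ and no limit in $X$. So $D$
is noncomplete and $d_D(u)\le\rho(u)$. A curve of $d_X$-length $t$ from $u$ has
$\rho$-length at least $(1-e^{-t})\rho(u)$. Thus every $d_\rho$-ball about $u$ of
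radius less than $\rho(u)$ is bounded in $X$, and so has compact closure in $D$.
This gives $d_D(u)\ge\rho(u)$. Therefore $d_D=\rho$, and quasihyperbolic length
equals $d_X$-length.
\end{proof}

\section{The proof of Theorem \ref{t1}}

Let $D$ be admissible and let $(D,k)$ be $\delta$-hyperbolic. Fix $\lambda$ and
$\mu$, take $R$ from \eqref{R}, and set
\[
\Lambda=\lambda(2R+6\delta)+\mu,\qquad
\omega=\frac{\delta}{128}\,e^{-R/\theta},\qquad
\nu=\min\{1,1/\theta\}.
\]
Then $\beta=2+\theta-\nu$ and $2\theta/\omega>1$. The theorem will be deduced
from the following lemma, in which the John condition plays no part.

\begin{lem}\label{key}
Let $\gamma$ be a $(\lambda,\mu)$-quasigeodesic and $\alpha$ a rectifiable curve,
both from $x$ to $y$, where $k(x,y)\ge2\delta$. Then they can be divided into
consecutive pieces $\gamma_1,\dots,\gamma_N$ and $\alpha_1,\dots,\alpha_N$, and
there are points $p_j\in\gamma_j$, such that $\ell_k(\gamma_j)\le\Lambda$ and,
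with $r_j=d_D(p_j)$,
\begin{equation}\label{keyeq}
\omega\,r_j^{\,\varepsilon}\le\int_{\alpha_j}d_D^{\,\varepsilon-1}\,ds
\qquad\text{whenever }|\varepsilon|\le1/\theta.
\end{equation}
\end{lem}

Assume the lemma, and let $D$ be $a$-John. Let $\tilde\gamma$ be a
$(\lambda,\mu)$-quasigeodesic, let $z\in\tilde\gamma$, and put
\[
H=2e^\Lambda(2\theta/\omega)^\theta(3a)^{1+\theta}d_D(z).
\]
Move from $z$ along $\tilde\gamma$ in each direction, and stop as soon as $d_D=H$
or $\tilde\gamma$ ends. This gives a subarc $\gamma=\tilde\gamma[x,y]$ which
contains $z$ and on which $d_D\le H$. We shall prove that, after interchanging
$x$ and $y$ if necessary,
\begin{equation}\label{goal}
d_D(x)<H\quad\text{and}\quad
\ell(\gamma[x,z])\le\Lambda e^\Lambda
\Big(d_D(z)+\frac{(3a)^{1-\nu}}{\nu\omega}H\Big).
\end{equation}

If $k(x,y)<2\delta$, then $\ell_k(\gamma)\le\Lambda$, and \eqref{goal} follows
from \eqref{gp} and \eqref{len2}. Otherwise apply Lemma \ref{key} to $\gamma$ and
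an $a$-cone arc $\alpha$ from $x$ to $y$. Choose $j$ with $z\in\gamma_j$, write
$\alpha_j=\alpha[w_{j-1},w_j]$, and put
\[
S=\min\{d_D(x)+\ell(\alpha[x,w_{j-1}]),\ d_D(y)+\ell(\alpha[w_j,y])\}.
\]
The conclusion of Lemma \ref{key} is unaffected by reversing both curves, so we
may assume that the first term equals $S$.

The function $\tau$ of Lemma \ref{cone} is the minimum of two functions of
arclength with slopes $\pm1$, and both are at least $S$ on $\alpha_j$. Thus
\eqref{keyeq} with $\varepsilon=-1/\theta$ gives
\[
\omega\,r_j^{-1/\theta}
\le\int_{\alpha_j}\Big(\frac{3a}{\tau}\Big)^{1+1/\theta}ds
\le2\int_S^\infty\Big(\frac{3a}{t}\Big)^{1+1/\theta}dt
=2\theta(3a)^{1+1/\theta}S^{-1/\theta}.
\]
Since $r_j\le e^\Lambda d_D(z)$, we obtain
\[
d_D(x)\le S\le(2\theta/\omega)^\theta(3a)^{1+\theta}r_j\le H/2.
\]

On $\alpha[x,w_{j-1}]$ we have $\tau(u)=d_D(x)+\ell(\alpha[x,u])\le S$. So
\eqref{keyeq} with $\varepsilon=\nu$ gives
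\[
\omega\sum_{i<j}r_i^\nu\le\int_{\alpha[x,w_{j-1}]}d_D^{\,\nu-1}\,ds
\le\int_0^S\Big(\frac{3a}t\Big)^{1-\nu}dt\le\frac{(3a)^{1-\nu}H^\nu}{\nu}.
\]
By \eqref{len2}, and because $r_i\le H$,
\[
\ell(\gamma[x,z])\le\Lambda e^\Lambda\Big(d_D(z)+\sum_{i<j}r_i\Big)
\le\Lambda e^\Lambda\Big(d_D(z)+H^{1-\nu}\sum_{i<j}r_i^\nu\Big).
\]
This proves \eqref{goal}.

As $d_D(x)<H$, the point $x$ is an endpoint of $\tilde\gamma$. Hence
$\tilde\gamma$ is a $b$-cone arc with
\[
b=\Lambda e^\Lambda+\frac{2\Lambda e^{2\Lambda}}{\nu\omega}
\Big(\frac{2\theta}{\omega}\Big)^\theta(3a)^\beta
\le C'(\delta,\lambda,\mu)\,a^\beta.
\]
For a geodesic, $\Lambda=6\delta$ and $\omega=\delta/128$. Then
$\Lambda\le e^\Lambda=64^\theta$, $\Lambda/\omega=768$, $2\theta/\omega<370$ and
$1/\nu\le2^\theta$. Since $\beta\ge1+\theta$, it follows that $b\le(Ca)^\beta$
with $C$ absolute. It remains to prove Lemma \ref{key}.

\subsection{The proof of Lemma \ref{key}}
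Put $L=k(x,y)$, $t(u)=(u|y)_x$ and $h(u)=(x|y)_u$. The function $t$ is
$1$-Lipschitz for $k$, hence continuous along rectifiable curves. Moreover,
$t(x)=0$, $t(y)=L$, and
\[
k(x,u)=t(u)+h(u),\qquad k(y,u)=L-t(u)+h(u).
\]
So the three sums associated with $x,y,u,v$ are
\[
L+k(u,v)\quad\text{and}\quad L+h(u)+h(v)\pm|t(u)-t(v)|.
\]
The four-point condition gives
\begin{equation}\label{up}
k(u,v)\le h(u)+h(v)+|t(u)-t(v)|+2\delta.
\end{equation}
If $|t(u)-t(v)|>\delta$, then the last two sums differ by more than $2\delta$,
and therefore also
\begin{equation}\label{low}
k(u,v)\ge h(u)+h(v)+|t(u)-t(v)|-2\delta.
\end{equation}

Let $N=\lfloor L/(2\delta)\rfloor$ and $\Delta=L/N\in[2\delta,4\delta)$. For
$0\le j<N$ let $p_j$ and $w_j$ be the first points of $\gamma$ and $\alpha$,
respectively, at which $t=j\Delta$. Let $p_N=w_N=y$. These points occur in order.
Put $\gamma_j=\gamma[p_{j-1},p_j]$ and $\alpha_j=\alpha[w_{j-1},w_j]$.

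By \eqref{R} and \eqref{up}, $k(p_{j-1},p_j)\le2R+6\delta$, so that
$\ell_k(\gamma_j)\le\Lambda$. Next, \eqref{up} and \eqref{low} yield
\begin{align*}
k(p_j,w_{j-1})&\le R+h(w_{j-1})+\Delta+2\delta,\\
k(p_j,w_j)&\le R+h(w_j)+2\delta,\\
k(w_{j-1},w_j)&\ge h(w_{j-1})+h(w_j)+\Delta-2\delta.
\end{align*}
Hence $(w_{j-1}|w_j)_{p_j}\le R+3\delta$. Also $k(w_{j-1},w_j)\ge\Delta>\delta$,
because $t$ is $1$-Lipschitz. For $|\varepsilon|\le1/\theta$ we conclude from
\eqref{gp} and Lemma \ref{visual} that
\[
\int_{\alpha_j}\Big(\frac{d_D}{r_j}\Big)^{\varepsilon}ds_k
\ge\int_{\alpha_j}e^{-k(p_j,u)/\theta}\,ds_k(u)
\ge\frac\delta{16}\,e^{-(R+3\delta)/\theta}=\omega.
\]
This is \eqref{keyeq}. Lemma \ref{key} and Theorem \ref{t1} are proved.\qed

\section{The proofs of Theorems \ref{t2} and \ref{t3}}

Let $\IH_\theta$ be the half-plane $\{\zeta=\xi+i\eta:\eta>0\}$ with the length
element $\theta|d\zeta|/\eta$. By Lemma \ref{plane} it is $\delta$-hyperbolic.
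Each of its closed convex subsets is a weighted space for either of the weights
$\eta^\theta$ and $\eta^{-\theta}$.

Gluing two $\delta$-hyperbolic spaces at one point gives a $\delta$-hyperbolic
space. Indeed, if exactly one of four points lies in one of the spaces, then
replacing it by the gluing point changes all three sums equally. If two points
lie in each space, then the two largest sums are equal.

\subsection{The proof of Theorem \ref{t2}}\label{ex}
Let $A\ge2$ and $m=A^{1/\theta}$. Let $N=0$ if $\theta\le1$, and
$N=\lfloor A^{1-1/\theta}/\theta\rfloor$ if $\theta>1$. In both cases
\begin{equation}\label{N}
N\theta m\le A,\qquad N+1\ge\nu A^{1-\nu}.
\end{equation}
We use four kinds of blocks, each with an entry and an exit.
\begin{itemize}
\item $J=[0,\infty)$ with $\rho(t)=Ae^{-t}$. The entry is $x=0$, and the exit is
the point where $\rho=1$.
\item $P=\{|\zeta|\le m,\ |\xi|\le\sqrt{m^2-1}\}\subset\IH_\theta$ with
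$\rho=\eta^\theta$. The entry is $-\sqrt{m^2-1}+i$, and the exit is
$\sqrt{m^2-1}+i$.
\item $Q=\{A\le\xi\le2A,\ \xi\le2A\eta\}\subset\IH_\theta$ with
$\rho=\eta^{-\theta}$. The entry is $2A+i$, and the exit is $A+i/2$.
\item $J'=[0,\infty)$ with $\rho(t)=Be^{-t}$, where $B=2^\theta+(N+1)A$. The
entry is the point where $\rho=2^\theta$, and the exit is $y=0$.
\end{itemize}
The set $P$ is an intersection of hyperbolic half-planes. The set $Q$ is the
intersection of two half-planes with a metric neighborhood of the imaginary axis.
So both are convex.

Take $J$, then $N$ copies of $P$, then $Q$, then $J'$, and glue each exit to the
next entry. The weights agree at the gluing points, so we obtain a
$\delta$-hyperbolic weighted space $(X,\rho)$. A descending ray starts from every
point: it goes vertically down in $P$, vertically up in $Q$, and towards $\infty$
in $J$ and $J'$. Let $D$ be the space given by Lemma \ref{real}.

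\begin{cl}
The space $D$ is $6A$-John.
\end{cl}

It is enough to join each $u$ to $y$ by a curve $\sigma$ such that
$\ell_\rho(\sigma[u,v])\le6A\rho(v)$ for all $v\in\sigma$, since two such curves
together form a $6A$-cone curve. Call a curve \emph{rising} if $\log\rho$
increases along it at rate at least $1/(3A)$ with respect to $d_X$-length. The
$\rho$-length of a rising curve up to a point $v$ is at most $3A\rho(v)$.

From a point of $Q$, go vertically down to the edge $\xi=2A\eta$ and follow that
edge to the exit. The rates are $1$ and $(1+4A^2)^{-1/2}$, so this curve is
rising. Hence every point of $Q\cup J'$ is joined to $y$ by a rising curve.

From a point of $J$ or of a copy of $P$, first go to the level $\rho=1$, moving
vertically in the case of $P$. Either $\log\rho$ increases at rate $1$ on this
part, or $\rho\ge1$ on it. In both cases its $\rho$-length is at most $A$, and
the required inequality holds along it. Next follow the segments $\eta=1$ of the
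copies of $P$ to the entry of $Q$. Here $\rho=1$, and by \eqref{N} the
$\rho$-length is at most $2N\theta m\le2A$. Finish with a rising curve. At a
point $v$ of the last two parts, the $\rho$-length travelled is at most
$3A+3A\rho(v)\le6A\rho(v)$. This proves the claim.

The geodesic $\gamma$ from $x$ to $y$ crosses each block from entry to exit. In
$Q$ it is an arc of a circle centered on the real axis, along which
$\xi^2+\eta^2$ is an affine function of $\xi$. Its point $z$ with $\xi=3A/2$
therefore has $\eta\ge A/2$, and so
\begin{equation}\label{dip}
\rho(z)\le(2/A)^\theta.
\end{equation}
In $J$ and in each copy of $P$, the weight takes both values $1$ and $A$ on
$\gamma$; in $P$ the value $A$ is taken at $im$. By \eqref{rho},
$\ell_\rho(\gamma[x,z])\ge(N+1)(A-1)$. By the choice of $B$, the same bound holds
for $\gamma[z,y]$. So if $\gamma$ is a $b$-cone arc, then
\[
b\ge(N+1)(A-1)(A/2)^\theta\ge\nu(A/2)^\beta>(A/4)^\beta,
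\]
where we used \eqref{N} and $\nu\ge2^{-\theta}>2^{-\beta}$. Taking $A=a/6$
completes the proof.\qed

\subsection{The proof of Theorem \ref{t3}}\label{half}
For the first part we may take $\delta=\log2$, so that $\theta=1$. Let $x,y$ be
the endpoints, and assume that $\alpha$ is rectifiable. If $k(x,y)<2\delta$, then
\eqref{len1} gives $\ell(\gamma)\le e^{k(x,y)}\ell(\alpha)\le4\ell(\alpha)$.
Otherwise \eqref{len2} and Lemma \ref{key} with $\varepsilon=1$ give
\[
\ell(\gamma)\le\Lambda e^\Lambda\sum_jr_j
\le\frac{\Lambda e^\Lambda}{\omega}\,\ell(\alpha)
=768\cdot64\,\ell(\alpha)\le2^{16}\ell(\alpha).
\]
The assertion about John spaces now follows from Theorem \ref{t1}, as
$\beta(\log2)=2$.

Now let $\theta>1$, and apply Lemma \ref{real} to $(\IH_\theta,\eta^\theta)$.
Join two points with real parts $\xi,\xi'$ by going up to a height $T$, across,
and down. The horizontal part has $\rho$-length
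$\theta T^{\theta-1}|\xi-\xi'|$, which is at most $T^\theta$ for large $T$. So
the space is $2$-John.

We have $\rho(i)=\rho(j+i)=1$ for all $j\in\mathbb N$. Going down to a small
height $t$, across, and up joins these two points by a curve of $\rho$-length at
most $2+\theta jt^{\theta-1}\le3$. If the space were $c$-inner uniform, then
Lemma \ref{cone} would give $k(i,j+i)\le9c^2$ for all $j$. But
$k(i,j+i)\to\infty$.\qed

\section{The proof of Theorem \ref{t4}}

In this section the constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ are
absolute. The following lemma turns weighted spaces into domains.

\begin{lem}\label{transfer}
Let $(X,\rho)$ be an $a$-John, $\delta$-hyperbolic weighted space of diameter
greater than $2$. Then there are a proper subdomain $\Omega$ of a separable
Hilbert space $E$ and a map $F\colon X\to\Omega$ such that:
\begin{enumerate}
\item $d_\Omega(F(u))\asymp\rho(u)$ and $1+k(F(u),F(u'))\asymp1+d_X(u,u')$;
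\item if $\sigma$ joins $u$ to $u'$ in $X$, then $F(u)$ and $F(u')$ are joined in
$\Omega$ by a curve of length $\lesssim\rho(u)+\ell_\rho(\sigma)$;
\item $\Omega$ is $C_1a$-John and $C_1(1+\delta)$-hyperbolic, with $C_1$ absolute.
\end{enumerate}
If $X$ is compact, then $\dim E<\infty$ and $\Omega$ is bounded. Otherwise
$\dim E=\infty$.
\end{lem}

We first deduce Theorem \ref{t4}, with $C_0=6C_1$.

(1) For this part only, put $\theta=\delta/C_0\ge1$ and $A=2a/C_0\ge2$. Let
$X=Q\cap\{|\zeta|\le3A\}\subset\IH_\theta$ with $\rho=\eta^{-\theta}$, where $Q$
is the block of Subsection \ref{ex}. This set is compact, convex and
$(\theta\log2)$-hyperbolic. Its diameter is at least $\theta\log(4A)>2$, and the
rising curves show that it is $3A$-John. So the domain $\Omega$ of Lemma
\ref{transfer} is $a$-John and $\delta$-hyperbolic.

Let $\gamma$ be a quasihyperbolic geodesic of $\Omega$ between the images of the
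entry and the exit of $Q$. At its endpoints $d_\Omega\gtrsim1$. By Lemmas
\ref{transfer}(1) and \ref{morse}, there is $z'\in\gamma$ with $k(z',F(z))$
bounded in terms of $\delta$, where $z$ is the point in \eqref{dip}. Hence
$d_\Omega(z')\le C(\delta)A^{-\theta}$. If $\gamma$ is a $b$-cone arc, then
$b\,d_\Omega(z')\gtrsim1$ by Lemma \ref{cone}. Thus
$b\ge c(\delta)a^{\delta/C_0}$.

(2) Apply Lemma \ref{transfer} to $(\IH_2,\eta^2)$. The resulting domain is John
and Gromov hyperbolic. By Subsection \ref{half}, the points $F(i)$ and $F(j+i)$
have $d_\Omega\asymp1$ and are joined by curves of length $\lesssim1$, while
their quasihyperbolic distance tends to infinity. By Lemma \ref{cone}, $\Omega$
is not inner uniform.

(3) For $j\ge2$ use instead the compact convex set
\[
X_j=\{|\xi|\le j,\ \eta\ge1/j,\ |\zeta|\le2j\}\subset\IH_2,\qquad\rho=\eta^2.
\]
Moving vertically to the height $j$ and then horizontally to $ij$ shows that
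$X_j$ is $5$-John. The points $i$ and $j+i$ are joined through the height $1/j$
by a curve of $\rho$-length at most $4$. As in (2), the inner uniformity
constants of the domains $\Omega_j$ tend to infinity. By Theorem \ref{t1}, their
quasihyperbolic geodesics are cone arcs with a common constant. So their
Gehring--Hayman constants tend to infinity too.

\subsection{The proof of Lemma \ref{transfer}}
\emph{Step 1: the domain.}
Let $V$ be a maximal $1$-separated subset of $X$. Join distinct $v,v'\in V$ by an
edge if $d_X(v,v')\le3$. The resulting graph $G$ is connected and locally finite,
it has at least one edge, and $d_G\asymp d_X$ on $V$. It is finite exactly when
$X$ is compact. Dividing both metrics by $1+\delta$ and using Lemma \ref{morse},
we see that the geodesic triangles of $G$ are slim with a constant
$\lesssim1+\delta$.

Let $E=\ell^2(V)\oplus\IR$, and put $\hat v=\rho(v)\mathbf 1_v\in\ell^2(V)$ for
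$v\in V$. For an edge $e=\{v,v'\}$ let $I_e$ be the segment $[\hat v,\hat v']$,
and let $\rho_e=\min\{\rho(v),\rho(v')\}$. For $(p,t)\in E$ define
\[
h_e(p,t)=\tfrac14\rho_e-\dist(p,I_e)-|t|,\qquad
T_e=\{h_e>0\},\qquad\Omega=\bigcup_eT_e.
\]
Each $h_e$ is concave and $\sqrt2$-Lipschitz. The set $T_e$ is convex and open,
contains $I_e$, and lies in the $\rho_e/4$-neighborhood of $I_e$. The points of
$I_e$ have norm at least $\rho_e/\sqrt2$. So $\Omega$ is a domain, and
$0\notin\Omega$.

Call two edges \emph{neighbors} if they are equal or share a vertex; then
$\rho_e\asymp\rho_{e'}$. If $e$ and $e'$ are not neighbors, then $I_e$ and
$I_{e'}$ lie in orthogonal subspaces. Their distance is then at least
$((\rho_e^2+\rho_{e'}^2)/2)^{1/2}\ge(\rho_e+\rho_{e'})/2$, whence
\begin{equation}\label{sep}
\dist(T_e,T_{e'})\ge\tfrac14(\rho_e+\rho_{e'}).
\end{equation}
Thus each $w\in\Omega$ lies in finitely many $T_e$, and $h(w)=\max_eh_e(w)$ is
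attained. Increasing $|t|$ by $h(w)$ takes $w$ out of $\Omega$. Therefore
$h/\sqrt2\le d_\Omega\le h$ in $\Omega$. In particular,
\begin{equation}\label{size}
d_\Omega\lesssim\rho_e\ \text{ on }T_e,\qquad
d_\Omega\asymp\rho_e\asymp\ell(I_e)\ \text{ on }I_e.
\end{equation}

It follows that $\ell_k(I_e)\lesssim1$, so $k(\hat v,\hat v')\lesssim d_G(v,v')$
for all $v,v'\in V$. Conversely, by \eqref{gp}, \eqref{sep} and \eqref{size},
there is an absolute $c>0$ such that $k(T_e,T_{e'})\ge c$ unless $e$ and $e'$ are
neighbors. Cutting a nearly shortest curve into pieces of quasihyperbolic length
less than $c$, we get
\begin{equation}\label{qi}
d_G(v,v')\lesssim1+k(w,w')\qquad
(w\in T_e,\ w'\in T_{e'},\ v\in e,\ v'\in e').
\end{equation}
Let $F(u)=\hat v$, where $v$ is a point of $V$ nearest to $u$. Then (1) holds.

\medskip
\emph{Step 2: segments towards the graph.}
For each $w\in\Omega$ fix an edge $e(w)$ with $h_{e(w)}(w)=h(w)$ and a vertex
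$v(w)\in e(w)$. Put
\[
\rho_w=\rho_{e(w)},\qquad w_s=(1-s)w+s\,\widehat{v(w)}\quad(0\le s\le1).
\]
For either vertex $v$ of $e(w)$ we have $|w-\hat v|\lesssim\rho_w$. By concavity,
and since $h(w)\le\rho_w/4$,
\begin{equation}\label{conc}
h_{e(w)}\big((1-s)w+s\hat v\big)\ge(1-s)h(w)+\tfrac s4\rho_w
\ge\max\{h(w),\tfrac s4\rho_w\}.
\end{equation}
So $d_\Omega(w_s)\gtrsim d_\Omega(w)+s\rho_w$, and integration gives
\begin{equation}\label{seg}
\ell_k([w,w_s])\lesssim\log\Big(1+\frac{s\rho_w}{d_\Omega(w)}\Big),\qquad
k(w_s,w_{s'})\lesssim\Big|\log\frac s{s'}\Big|\quad(s,s'>0).
\end{equation}

\medskip
\emph{Step 3: the John condition.}
Let $\sigma$ be a rectifiable curve from $u$ to $u'$ in $X$. Divide it by points
$u=q_0,\dots,q_n=u'$ into pieces of length $1$, the last possibly shorter. The
vertices assigned to consecutive points are equal or adjacent, so the polygon
$\hat\sigma$ through $F(q_0),\dots,F(q_n)$ lies in $\Omega$. Its $i$th segment
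has length $\lesssim\rho(q_i)$, and $d_\Omega\asymp\rho(q_i)$ on it. A piece of
$\sigma$ of length $1$ ending at $q_i$ has $\rho$-length $\asymp\rho(q_i)$. By
\eqref{rho}, the numbers
\begin{equation}\label{two}
\rho(q_i)+\ell_\rho(\sigma[u,q_i])\quad\text{and}\quad
\rho(q_i)+\ell_\rho(\sigma[q_i,u'])
\end{equation}
are at least $\rho(u)$ and $\rho(u')$, respectively. Hence a point of the $i$th
segment divides $\hat\sigma$ into two parts whose lengths are at most absolute
multiples of the respective numbers \eqref{two}. This implies (2).

Given $w,w'\in\Omega$, let $\sigma$ be an $a$-cone curve from $u=v(w)$ to
$u'=v(w')$, and consider $[w,w_1]\cup\hat\sigma\cup[w'_1,w']$. The added segments
have lengths $\lesssim\rho(u)$ and $\lesssim\rho(u')$, so the bounds by
\eqref{two} persist. The smaller of the numbers \eqref{two} is at most
$(1+a)\rho(q_i)$. On the first segment,
$|w-w_s|\lesssim s\rho_w\lesssim d_\Omega(w_s)$, and likewise on the last. So
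$\Omega$ is John with a constant $\lesssim a$.

\medskip
\emph{Step 4: hyperbolicity.}
For distinct $w,w'\in\Omega$ put
\[
m(w,w')=\min\Big\{1,\frac{4|w-w'|}{\rho_w+\rho_{w'}}\Big\}.
\]
If $m(w,w')<1$, then $e(w)$ and $e(w')$ are neighbors by \eqref{sep}, and so
$\rho_w\asymp\rho_{w'}$.

\begin{cl}\label{near}
If $m(w,w')<1$ and $m(w,w')\le s\le1$, then $w_s$ and $w'_s$ are joined by a
curve of quasihyperbolic length $\lesssim1$.
\end{cl}

Let $v$ be a common vertex of $e(w)$ and $e(w')$. For $K\ge1$ put
\[
r=\min\{1,Ks\},\qquad p=(1-r)w+r\hat v,\qquad p'=(1-r)w'+r\hat v.
\]
The segment $[w_s,p]$ has length $\lesssim Ks\rho_w$. By \eqref{conc} and
concavity, $h_{e(w)}\ge s\rho_w/4$ on it. So its quasihyperbolic length is
$\lesssim K$, and the same holds for $[p',w'_s]$. If $r=1$, then $p=p'$.
Otherwise $|p-p'|\le|w-w'|\lesssim s\rho_w$, while
$d_\Omega(p)\gtrsim Ks\rho_w$. For a large absolute $K$ we get
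$|p-p'|\le d_\Omega(p)/2$, and so $\ell_k([p,p'])\le1$. This proves the claim.

Fix a geodesic of $G$ for each unordered pair of vertices. Let $\Pi(w,w')$ be the
polygon in $\Omega$ corresponding to the geodesic between $v(w)$ and $v(w')$.
With $m=m(w,w')$, define
\[
L(w,w')=[w,w_m]\cup M(w,w')\cup[w'_m,w'].
\]
Here $M(w,w')$ is the curve of Claim \ref{near} with $s=m$ if $m<1$, and is
$\Pi(w,w')$ if $m=1$. We make the choices symmetric in $w,w'$, and put
$L(w,w)=\{w\}$. Since $m(\rho_w+\rho_{w'})\le4|w-w'|$, it follows from
\eqref{gp}, \eqref{qi} and \eqref{seg} that
\begin{equation}\label{short}
\ell_k(L(w,w'))\lesssim1+k(w,w').
\end{equation}

\begin{cl}\label{thin}
Every point of $L(w,w')$ is at quasihyperbolic distance $\lesssim1+\delta$ from
$U=L(w,w'')\cup L(w'',w')$.
\end{cl}

We may assume that the three points are distinct. Put $m=m(w,w')$,
$m_1=m(w,w'')$ and $m_2=m(w'',w')$. We first show that $k(w_s,U)\lesssim1$ for
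$s\le m$. If $s\le m_1$, then $w_s\in U$. If $s>m_1$, then
$k(w_s,w''_s)\lesssim1$ by Claim \ref{near}, and $w''_s\in U$ provided that
$s\le m_2$. In the remaining case, $s'=\max\{m_1,m_2\}<s\le1$. Then
$\rho_w\asymp\rho_{w''}\asymp\rho_{w'}$, and the triangle inequality gives
$s\le m\lesssim s'$. So $k(w''_s,w''_{s'})\lesssim1$ by \eqref{seg}, and
$w''_{s'}\in U$. By symmetry, $k(w'_s,U)\lesssim1$ for $s\le m$ as well.

If $m<1$, then $M(w,w')$ lies at distance $\lesssim1$ from $w_m$, and we are
done. Let $m=1$. As the triangles of $G$ are slim, each point of $\Pi(w,w')$ is
at distance $\lesssim1+\delta$ from $\Pi(w,w'')\cup\Pi(w'',w')$. If $m_1=1$, then
$\Pi(w,w'')\subset U$. If $m_1<1$, then $\Pi(w,w'')$ has at most two edges. It
then lies at distance $\lesssim1$ from $w_1$, and hence from $U$. The same
argument applies to $\Pi(w'',w')$, and the claim follows.

Finally, let $\Gamma$ be the graph with vertex set $\Omega$ in which distinct
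points are adjacent when $k\le1+\delta$. As $(\Omega,k)$ is a length space,
\[
\frac{k}{1+\delta}\le d_\Gamma\le\frac{k}{1+\delta}+1.
\]
The curves $L(w,w')$ span connected subgraphs of $\Gamma$. By \eqref{short} and
Claim \ref{thin}, these satisfy the hypotheses of Lemma \ref{guess} with an
absolute constant. So $d_\Gamma$, and with it $k/(1+\delta)$, satisfies
\eqref{four} with an absolute constant. This completes the proofs of Lemma
\ref{transfer} and Theorem \ref{t4}.\qed

\end{document}
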